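# Finite exceptional groups of Lie type and distance-transitive graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the finite graphs admitting a vertex-primitive, distance-transitive automorphism group whose socle is a simple exceptional group of Lie type. In diameter at least three the vertex stabiliser is parabolic, and the graph comes from a Moufang hexagon or octagon or is the graph $E_{7,7}(q)$. No small fields are excluded. The proof combines the list of large maximal subgroups with information on small subdegrees. Along the way we show that a distance-transitive graph with vertex stabiliser $H$ has fewer than $6|H|$ vertices unless its local structure is very special.

## 1. Introduction

A connected graph $\Gamma$ is *$G$-distance-transitive* if the group $G\le \mathrm{Aut}(\Gamma)$ is transitive on the ordered pairs of vertices at distance $i$, for every $i$. The classification of finite distance-transitive graphs rests on the case in which $G$ is primitive on vertices. Praeger, Saxl and Yokoyama [20] reduced this case to affine and almost simple groups.

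The affine groups have been dealt with (see [5]), as have the almost simple groups with alternating [18], sporadic [16] or linear [6] socle. What remains concerns groups of Lie type, and the classification is still recorded as incomplete in [14]. For exceptional groups, parabolic stabilisers are studied in [7, Chapter 10], and Lawther [17] treated the action of $F_4(q)$ on the cosets of $B_4(q)$. Work of Cohen, Liebeck and Saxl on these groups was announced more than twenty years ago (see the surveys [5, 8]). To our knowledge it has not appeared. We do not use it, although some of our cases must overlap with it. Our main result settles the exceptional case.

**Theorem 1.1.** *Let $\Gamma$ be a $G$-distance-transitive graph of diameter $d\ge3$. Suppose that $G$ is primitive on vertices and almost simple, with socle $X$ an exceptional group of Lie type. Then the vertex stabiliser is parabolic, and one of the following holds:*

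- *(a) $X=G_2(q)$ or ${}^3D_4(q)$, and $\Gamma$ is the collinearity graph of the associated generalised hexagon or its dual;*
- *(b) $X={}^2F_4(q)'$, and $\Gamma$ is the collinearity graph of the associated generalised octagon or its dual;*
- *(c) $X=G_2(3^a)$, $G$ contains a graph automorphism, and $\Gamma$ is the flag graph of the generalised hexagon;*
- *(d) $X=E_7(q)$ and $\Gamma=E_{7,7}(q)$.*

Together with the classification of rank three groups [19], this accounts for all non-complete graphs.

**Corollary 1.2.** *If instead $d=2$, then the vertex stabiliser is a $D_5$-parabolic subgroup of $E_6(q)$, or $(X,v)$ is $(G_2(3),351)$, $(G_2(4),416)$, $(G_2(4),2016)$ or $(G_2(8),130816)$, where $v$ is the number of vertices.*

We follow the strategy used by Alavi, Bayat and Daneshkhah [1] for symmetric designs: show that the stabiliser $H$ is large, that is, $|G|\le|H|^3$, and then confront each large subgroup with its small subdegrees. For distance-transitive graphs, the diameter bound of [3] gives $v\le 1+\frac83|H|\log_2v$. This is too weak over small fields, for instance for $A_7^-(2)<E_7(2)$. We therefore prove the following bound, which holds for all groups. The intersection numbers $c_i$ and $k_i$ are defined in Subsection 1.2.

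**Theorem 1.3.** *Let $\Gamma$ be a $G$-distance-transitive graph with $v$ vertices, diameter and valency at least $3$, and vertex stabiliser $H$. Then either $v<6|H|$, or all of the following hold:*

- *(a) $c_2=1$, and the neighbours of a vertex form $t+1\ge3$ disjoint cliques of some size $s$, so that $k_2=s^2t(t+1)$;*
- *(b) $H$ permutes these cliques $2$-transitively;*
- *(c) $v<(5+\log_2|H|)\,|H|$.*

**Theorem 1.4.** *Under the hypotheses of Theorem 1.1, a non-parabolic vertex stabiliser $H$ appears in Table 1.*

**Table 1.** The remaining non-parabolic subgroups ($\epsilon=\pm$). Brackets give the propositions that exclude them.

| $X$ | $H\cap X$ or type of $H$ |
|---|---|
| ${}^2B_2(8)$ | $13{:}4$ (6.5) |
| ${}^2G_2(27)$ | $2\times L_2(27)$ (6.5) |
| ${}^2F_4(2)'$ | $L_3(3){:}2$, $L_2(25)$, $\mathrm{Alt}_6.2^2$, $5^2{:}4\mathrm{Alt}_4$ (6.5) |
| ${}^3D_4(q)$ | ${}^3D_4(q^{1/2})$ (6.3); $G_2(q)$ (6.9); for $q=2$: $\mathrm{Sym}_3\times L_2(8)$, $(7\times L_2(7)){:}2$ (6.5) |
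| $G_2(q)$ | $A_1(q)^2$ (6.2, 6.5, 6.6); $G_2(q^{1/2})$ (6.3); ${}^2G_2(q)$ (6.4); $SL_3^\epsilon(q).2$ (6.8); for $q=3$: $L_2(13)$ (6.5), $2^3{\cdot}L_3(2)$ (6.6); for $q=4$: $J_2$ (6.5) |
| $F_4(q)$ | $F_4(q^{1/2})$, ${}^2F_4(q)$ (6.3); $B_4(q)$, $D_4(q).\mathrm{Sym}_3$, ${}^3D_4(q).3$ (6.10); for $q=2$: $L_4(3){:}2$ (6.5) |
| $E_6^\epsilon(q)$ | $A_1(q)A_5^\epsilon(q)$ (6.2); $D_5^\epsilon(q)T_1$ (6.2, 6.3, 6.11); $F_4(q)$ (6.3); for $\epsilon=+$: $E_6^\pm(q^{1/2})$ (6.3); for $(\epsilon,q)=(-,2)$: $Fi_{22}$ (6.7) |
| $E_7(q)$ | $A_1(q)D_6(q)$ (6.2); $E_6^\epsilon(q)T_1$ (6.2, 6.3, 6.11); $E_7(q^{1/2})$ (6.3); for $q=2$: $A_7^\epsilon(2).2$ (6.5) |
| $E_8(q)$ | $A_1(q)E_7(q)$ (6.2); $E_8(q^{1/2})$ (6.3) |

### 1.1. Outline of proofs

Section 3 collects general restrictions on distance-transitive groups. Section 4 studies the small suborbits of the most resistant actions. Theorems 1.3 and 1.4 are proved in Section 5, and Theorem 1.1 in Section 6. We use the classification of finite simple groups through lists of maximal subgroups, and we take data on small groups from the Atlas [9]. We perform no machine computation.

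### 1.2. Definitions and notation

All groups and graphs are finite. We write $\Gamma_i(\alpha)$ for the set of vertices at distance $i$ from $\alpha$, and $k_i$ for its size. Put $k=k_1$, and let $R_i$ be the orbital of pairs at distance $i$. A vertex of $\Gamma_i(\alpha)$ has $c_i$, $a_i$ and $b_i$ neighbours in $\Gamma_{i-1}(\alpha)$, $\Gamma_i(\alpha)$ and $\Gamma_{i+1}(\alpha)$ respectively. The triple $(c_i,a_i,b_i)$ is the *$i$-th column*. For orbitals $R$ and $R'$, the relational product $R\circ R'$ is a union of orbitals.

We put $H=G_\alpha$ and $H_0=H\cap X$, and $\pi$ denotes the permutation character. The group $X$ is defined over $\mathbb F_q$, where $q=p^a$, and $T_1$ denotes a torus of rank one. The Tits group counts as exceptional. The groups $G_2(2)'$ and ${}^2G_2(3)'$ count as classical.

## 2. Examples and comments

All the graphs in Theorem 1.1 are distance-transitive; see [7, Sections 6.5 and 10.7]. Their parameters are as follows.

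| Part | Geometry | $k$ | $d$ |
|---|---|---|---|
| (a) | hexagon of order $(s,t)=(q,q)$, $(q,q^3)$ or $(q^3,q)$ | $s(t+1)$ | 3 |
| (b) | octagon of order $(s,t)=(q,q^2)$ or $(q^2,q)$ | $s(t+1)$ | 4 |
| (c) | dodecagon of order $(q,1)$ | $2q$ | 6 |
| (d) | points of the $56$-dimensional module | $q(q^8+q^4+1)\frac{q^9-1}{q-1}$ | 3 |

The bound $v<6|H|$ in Theorem 1.3 has the right order of magnitude: the Biggs–Smith graph has $v=102$ and $|H|=24$.

## 3. Preliminaries

Except in Proposition 5.1 and the proof of Theorem 1.3, we assume the hypotheses of Theorem 1.1. The following facts are in [7, Sections 1.5, 4.1 and 5.1].

- The $b_i$ are non-increasing, the $c_i$ are non-decreasing, and $k_ib_i=k_{i+1}c_{i+1}$. Hence the sequence $(k_i)$ is log-concave.
- If $i+j\le d$, then $c_i\le b_j$. If moreover $i\le j$, then $k_i\le k_j$.
- Primitivity gives $k<k_2$ and $k_d>1$.
- Any two vertices are interchanged by an element of $G$, and $\pi$ is multiplicity-free. Its constituents have indicator $+1$, and they afford the eigenspaces of $\Gamma$.

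**Lemma 3.1.**

- *(a) The product $R_j\circ R_j$ contains at most $2j$ nontrivial orbitals. In particular, pairs of distinct neighbours of $\alpha$ lie in at most two orbitals.*
- *(b) If $1\ne S\le H$, then $S$ moves a vertex $\beta$ such that $(\beta,\beta^g)\in R_0\cup R_1\cup R_2$ for all $g\in S$.*
- *(c) We have $k\le|g^G|$ for $1\neq g\in H$. Of any two nontrivial suborbits, one has length at least $k$.*

*Proof.* Part (a) is the triangle inequality. For (b), take a moved vertex adjacent to a fixed one. Applied to $\langle g\rangle$, this gives $(\beta,\beta^g)\in R_j$ with $j\in\{1,2\}$. Every vertex of $\Gamma_j(\beta)$ is then the image of $\beta$ under a conjugate of $g$, so $k\le k_j\le|g^G|$. Finally, $k\le k_j$ whenever $0<j<d$. ∎

The next test is standard in this subject; compare [6, 15].

**Lemma 3.2.** *Let $G$ act transitively with rank $r$ on a set $\Theta$. Then $H$ has at most $r$ orbits on $\Theta$. If equality holds, every constituent of the permutation character on $\Theta$ occurs in $\pi$. If $G$ preserves a partition of $\Theta$ into two blocks, then $H$ has at most $r-1$ orbits.*

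*Proof.* Write the character on $\Theta$ as $\sum m_\chi\chi$. The number of $H$-orbits is the sum of the $m_\chi$ over the constituents of $\pi$, while $r=\sum m_\chi^2$. Since $G=XH$, no nontrivial linear character occurs in $\pi$. ∎

The following is a form of Terwilliger's multiplicity bound [7, Theorem 4.4.4].

**Lemma 3.3.** *If $\pi$ has distinct nontrivial constituents of degrees $m$ and $m'$, then $k\le m+m'+1$.*

*Proof.* Let $\theta\neq k$ be an eigenvalue of multiplicity $m$, and let $A$ be the adjacency matrix of the graph induced on $\Gamma_1(\alpha)$. Project the vertices of $\Gamma_1(\alpha)$ to the $\theta$-eigenspace. Their Gram matrix has rank at most $m$. On vectors with sum zero it acts as a nonzero multiple of $(\theta+1+b_1)I+(\theta+1)A$, so its kernel there has dimension at least $k-1-m$. Different values of $\theta$ give kernels in different eigenspaces of $A$. Hence $(k-1-m)+(k-1-m')\le k-1$. ∎

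**Lemma 3.4.** *Suppose that $|G:X|$ is odd, that $X$ has $n$ involutions, and that $X$ has no character of indicator $-1$. Then $v=n+1$ or $v<n$.*

*Proof.* Any two vertices are interchanged by a $2$-element, which lies in $X$. So $\pi|_X$ is a sum of distinct real characters, including the trivial one. The real irreducible characters of $X$ have total degree $n+1$, and only one of them has degree $1$. ∎

We need the following consequence of van Bon's theorem on involutions [4].

**Lemma 3.5.** *Suppose that the vertex set of a primitive distance-transitive graph of valency at least $3$ is a conjugacy class of involutions in a distance-transitive group, which acts by conjugation. If two of these involutions have product of order $4$, then adjacent vertices commute.*

To apply this to outer involutions we use the next lemma.

**Lemma 3.6.** *Let $z\in\mathrm{Aut}(X)$ be an involution that centralises $H$, with $C_X(z)=H_0$. Identify the vertices with the elements of $z^X$. Then $z\in\mathrm{Aut}(\Gamma)$.*

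*Proof.* The involution $z$ normalises $G=XH$, so it permutes the orbitals. Suppose that $R_1^z=R_j$ with $j\ne1$. Take $\beta\in\Gamma_1(\alpha)$, and let $(\beta,\beta^z)\in R_i$. Then $R_i$ is $z$-invariant, so $i\neq 1$ and $i=j\pm1$. As $G_{\alpha\beta}$ fixes $\beta^z$, we have $k_i\le k=k_j<k_2$. It follows that $\{i,j\}=\{d-1,d\}$, $d\ge4$ and $k_{d-1}=k$. The last equality forces $c_{d-1}=b_1$.

The product $R_1\circ R_j$ is $z$-invariant and does not contain $R_1$. So it does not contain $R_j$, that is, $a_j=0$. If $j=d$, then $k_{d-1}b_{d-1}=k_dc_d$ gives $b_{d-1}=k$, which is absurd. If $j=d-1$, then $a_1=0$ by [7, Proposition 5.5.1]. Hence $c_{d-1}=k-1$ and $b_{d-1}=1$, so $k_d=1$, a contradiction. ∎

## 4. Some subdegrees of finite exceptional groups of Lie type

As in [1, Theorem 4.1], a subgroup $K\le H$ with $N_G(K)\not\le H$ fixes a second vertex, and so yields a subdegree dividing $|H:K|$. For Sylow subgroups one can say more.

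**Lemma 4.1.** *A Sylow subgroup $S$ of $H_0$ fixes exactly $|N_X(S):N_{H_0}(S)|$ vertices. If $N_G(S)/S$ is abelian, this number is a power of $2$.*

*Proof.* By Sylow's theorem, $N_X(S)$ is transitive on the fixed vertices. An element interchanging fixed vertices $\beta$ and $\gamma$ normalises $X_{\beta\gamma}$, so by the Frattini argument it can be chosen in $N_G(S)$. A transitive abelian group that interchanges any two points is an elementary abelian $2$-group. ∎

### 4.1. Actions related to triality

We refer to [21] for octonions, twisted compositions and Albert algebras. Let $\mathbb O$ be the octonion algebra over $\mathbb F_q$, with norm $N$ and polar form $B$. Let $E=\mathbb F_{q^3}$, with Frobenius map $\sigma$ over $\mathbb F_q$. Give $V=\mathbb O\otimes E$ the product $x*y=\bar x^{\sigma}\bar y^{\sigma^2}$. Its automorphism group is $L={}^3D_4(q)$, and the stabiliser of $1$ is $G_2(q)$. Let $K^+$ and $K^-$ be the split and non-split quadratic étale subalgebras of $\mathbb O$.

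**Lemma 4.2.**

- *(a) The nonzero $x$ with $x*x=0$ form one $L$-orbit, and so do the nonzero idempotents. If $0\ne x*x\in Ex$, then a nonzero multiple of $x$ is idempotent.*
- *(b) Each $y\in K^\epsilon\otimes E$ of norm $1$ and order dividing $q^2+\epsilon q+1$ is idempotent for $*$. Hence $B(1,y)$ takes at least $q^2+1$ values on the nonzero idempotents.*
- *(c) The pointwise stabiliser in $L$ of a $2$-space $Y\le V$ has index at least $q^{12}(q^6-1)$.*
- *(d) The pointwise stabiliser in $G_2(q)$ of a $3$-space $\langle1,w_1,w_2\rangle\le\mathbb O$ has index at least $q^3(q^3-1)(q^3-q)$.*

*Proof.* (a) The first vectors span the points of the twisted triality hexagon, and a Cartan subgroup is transitive on the nonzero vectors of a point. The identity $x*(x*x)=N(x)^\sigma x$ shows that a nonzero idempotent has norm $1$. Over the algebraic closure, $\mathrm{Spin}_8$ is transitive on the corresponding triples of unit vectors, with connected stabiliser $G_2$. So Lang's theorem gives a single $L$-orbit. The last claim holds because $\lambda\mapsto\lambda^{1-q-q^2}$ permutes $E^*$.

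(b) We have $y*y=y^{-q-q^2}$ if $\epsilon=+$, and $y*y=y^{q-q^2}$ if $\epsilon=-$. Also $B(1,y)=y+y^{-1}$.

(c) Consider the lines $\ell$ of the hexagon, which are totally singular $2$-spaces. The bivectors $\Lambda^2\ell$ span a submodule of $\Lambda^2V$ containing the nontrivial composition factor. Its annihilator is therefore fixed pointwise by $L$, and cannot contain $\Lambda^2Y$. Hence $Y\cap\ell^\perp=0$ for some $\ell$. The subgroup $q^{1+8}{:}SL_2(q^3)$ of the stabiliser of $\ell$ then meets the pointwise stabiliser of $Y$ trivially.

(d) After adding a scalar, $w_1$ generates some $K^\epsilon$ or is nilpotent. Its orbit has length $q^3(q^3+\epsilon)$ or $q^6-1$, with stabiliser $SL_3^\epsilon(q)$ or $[q^5]{:}SL_2(q)$. Outside $\langle1,w_1\rangle$, the orbits of $SL_3^\epsilon(q)$ have length at least $q^3-1$. The group $[q^5]{:}SL_2(q)$ preserves the weight filtration of $\mathbb O$, with factors of dimensions $1,2,2,2,1$. Considering the lowest component of $w_2$ modulo $\langle 1\rangle$ shows that its orbit has length at least $q(q^2-1)$. ∎

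If $(X,H_0)=({}^3D_4(q),G_2(q))$, we take the vertices to be the nonzero idempotents of $V$, with $\alpha=1$.

If $(X,H_0)=(F_4(q),{}^3D_4(q).3)$, we write the Albert algebra as $J=E\oplus V$. Its trace form $T$ restricts to $\mathrm{Tr}_{E/\mathbb F_q}B$ on $V$, and the $V$-component of $(c+x)^\#$ is $x*x-cx$. The vertices are the conjugates of the subalgebra $\alpha=E$.

**Proposition 4.3.** *Let $\beta$ be a neighbour of $\alpha$.*

- *(a) In the first action, $\beta=\lambda+\mu w$ with $\lambda\in E$, $\mu\in E^*$ and $w\in\mathbb O\setminus\mathbb F_q$.*
- *(b) In the second action, $\beta\subseteq E\oplus Ew$ for some nonzero $w\in V$ with $w*w\in Ew$.*

*Proof.* (a) The idempotents in Lemma 4.2(b) are fixed by $SL_3^\epsilon(q)$. They give two distinct suborbits, of lengths at most $3a\,q^3(q^3+\epsilon)$. So $k\le3a\,q^3(q^3+1)$ by Lemma 3.1(c). This is less than the bound in Lemma 4.2(d). Hence the components of $\beta$ in $\mathbb O$, together with $1$, span a $2$-space.

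(b) Counting long root elements gives $k\le(q^4+1)(q^{12}-1)<q^{12}(q^6-1)/3$. The pointwise stabiliser of $\beta$ in $L$ has index at most $3$ in $L_\beta$. By Lemma 4.2(c), the projection of $\beta$ to $V$ spans a $1$-space $Ew$. Since $\beta$ is closed under $\#$, we get $w*w\in Ew$. ∎

### 4.2. Twisted Levi subgroups in even characteristic

Let $q$ be even. A *point* is a $1$-space spanned by a highest weight vector in the $56$-dimensional module for $E_7(q^2)$; see [10]. Write $\partial$ for distance in the collinearity graph, and a bar for conjugation over $\mathbb F_q$. Then $\partial(y,y')=3$ if and only if $\langle y,y'\rangle\ne0$, where $\langle\,,\rangle$ is the invariant alternating form.

For $X=E_7(q)$ and $H$ of type $E_6^-(q)T_1$, the vertices are the pairs $\{y,\bar y\}$ with $\partial(y,\bar y)=3$. The subgroup $E_6^-(q)$ fixes a subspace $V_{27}$ carrying the Hermitian form $\langle y,\bar y'\rangle$. For $X=E_6^-(q)$ and $H$ of type $D_5^-(q)T_1$, the vertices are those pairs with $y\subset V_{27}$.

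Every automorphism of $E_6^-(q)$ is induced by one of $E_7(q)$. So in both actions the following classes of pairs of vertices are unions of $G$-orbitals. Here the points are named so that $\partial(y,y')\le\partial(\bar y,y')$.

| Class | $\partial(y,y'),\ \partial(\bar y,y')$ | Condition |
|---|---|---|
| I | $1,2$ | |
| II | $1,3$ | some point of the line $yy'$ is collinear with its conjugate |
| III | $1,3$ | no such point exists |
| IV | $2,2$ | |
| V | $2,3$ | the symplecton on $y,y'$ is opposite its conjugate |
| VI | $2,3$ | it is not |

Let $\Delta_{\rm I}$ and $\Delta_{\rm II}$ consist of the pairs in classes I and II. When $X=E_6^-(q)$, we also require that the collinear points $y,y'$ both lie in $V_{27}$.

**Proposition 4.4.**

- *(a) The sets $\Delta_{\rm I}$ and $\Delta_{\rm II}$ are $X$-orbitals.*
- *(b) If a long root subgroup $U$ of $X$ moves a vertex $\beta$, then $(\beta,\beta^u)\in\Delta_{\rm I}\cup\Delta_{\rm II}$ for some $u\in U$.*
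- *(c) Each of $\Delta_{\rm I}\circ\Delta_{\rm I}$ and $\Delta_{\rm II}\circ\Delta_{\rm II}$ meets the five classes II–VI.*

*Proof.* (a) Fix $y$. The lines on $y$ correspond to the points of the $27$- or $16$-dimensional module for $M=E_6^-(q)$ or $D_5^-(q)$. In class I, $y'$ is a non-isotropic point of this module, and $M$ is transitive on these by Lang's theorem. In class II, $y'=y+w$, where $\langle w\rangle$ is a point incident with its conjugate. Such points are the highest weight spaces for the Borel subgroups of $M$. They form one $M$-orbit, and a Cartan subgroup is transitive on the nonzero vectors of $\langle w\rangle$.

(b) Write $U=\{1+\lambda n:\lambda\in\mathbb F_q\}$ and $\beta=\{y,\bar y\}$, and regard $y$ as a vector. The points $y+\lambda ny$ lie on a line. As $q$ is even, $\langle y,\bar y\rangle$ and $\langle ny,\bar y\rangle$ lie in $\mathbb F_q$. If the latter is nonzero, then $\langle y+\lambda ny,\bar y\rangle=0$ for some $\lambda$, which gives class I. Otherwise $ny$ and $n\bar y$ are perpendicular singular vectors in the $12$-dimensional orthogonal space $\mathrm{im}(n)$. They are then collinear, which gives class II.

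(c) The subgroup $SU_6(q)$ of $E_6^-(q)$ fixes a subspace $\Lambda^2(\mathbb F_{q^2}^6)$ of $V_{27}$. So each non-degenerate $2$-space $W$ of the unitary space $(\mathbb F_{q^2}^6,h)$ gives a vertex, with $y=\Lambda^2W$. For two such spaces,
$$\partial(y,y')=2-\dim(W\cap W'),\qquad \partial(\bar y,y')=3-\dim(W^\perp\cap W').$$
A pair with distances $1,3$ is in class II if and only if the pencil through $W$ and $W'$ contains a totally isotropic space. A pair with distances $2,3$ is in class V if and only if $W+W'$ is non-degenerate.

Take an orthonormal basis $e_1,\dots,e_6$. There is a non-isotropic weight vector of $V_{27}$ outside $\Lambda^2$ that is collinear with every $e_i\wedge e_j$ with $i,j\le5$. It is $\Delta_{\rm I}$-related to every non-degenerate $W\le\langle e_1,\dots,e_5\rangle$. Put $W=\langle e_1,e_2\rangle$ and $z=e_4+e_5$. The classes II–VI are obtained, in order, from
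$$W'=\langle e_1+z,e_2+z\rangle,\ \langle e_1,e_2+z\rangle,\ \langle e_3,e_2+z\rangle,\ \langle e_1+e_3+e_4,e_2+e_3\rangle,\ \langle e_1+e_3,e_2+e_3+z\rangle .$$

Next, let $x\in W$ and $z\in W^\perp$ be any nonzero isotropic vectors. The space $W_{x,z}=\{u+h(u,x)z:u\in W\}$ is $\Delta_{\rm II}$-related to $W$. For $z\ne z'$, the pair $W_{x,z},W_{x,z'}$ is in class II if $h(z,z')=0$, and in class III if $z-z'$ is non-isotropic. Finally, let $h(x,x')=1$ and let $z,z'$ be independent. Then $W_{x,z},W_{x',z'}$ is in class IV, V or VI according as $h(z,z')$ is $1$, lies outside $\{0,1\}$, or is $0$. ∎

## 5. Large stabilisers in distance-transitive groups

The next proof adapts Terwilliger's use of local eigenvalues.

**Proposition 5.1.** *If a distance-regular graph has $b_i=c_i=c$ for $i=j-1,j,j+1$, where $j\geq 2$, then $c_2=1$.*

*Proof.* Suppose that $c_2\ge2$. A graph with an induced quadrangle has no two equal consecutive columns [7, Theorem 5.2.1]. So there is no such quadrangle, and the graph $\Lambda$ induced on $\Gamma_1(\alpha)$ is connected of diameter $2$.

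For $y$ at distance $j-1$, $j$ or $j+1$ from $\alpha$, define $f_y(x)=d(x,y)-d(\alpha,y)$ for $x\in\Lambda$. Each of the values $\pm1$ is taken $c$ times. Suppose that $y$ and $y'$ are adjacent and $y'$ is further from $\alpha$. Then $f_y^{-1}(-1)\subseteq f_{y'}^{-1}(-1)$ and $f_{y'}^{-1}(1)\subseteq f_y^{-1}(1)$, so $f_y=f_{y'}$.

The edges between consecutive layers form a regular bipartite graph, which has a perfect matching. Hence there are bijections $y\mapsto y^{\pm1}$ from $\Gamma_j(\alpha)$ to $\Gamma_{j\pm1}(\alpha)$ that preserve $f_y$. Put $y^0=y$. For $x\in\Lambda$, the map $y\mapsto y^{-f_y(x)}$ is then a bijection from $\Gamma_j(\alpha)$ to $\Gamma_j(x)$. Therefore
$$\sum_{y\in\Gamma_j(\alpha)}(f_y(x')-f_y(x))^2=\sum_{z\in\Gamma_j(x)}(d(x',z)-j)^2=:k_jF(d(x,x')).$$

Here $F(1)=2c/k$, and also $\sum_yf_y(x)^2=k_jF(1)$. Along a random walk of length two from $x$, the distance to $z$ changes by two increments, each of mean $0$ and variance $2c/k$. So $a_1F(1)+b_1F(2)=2kF(1)$. Thus $F(2)=(2+\delta)F(1)$, where $\delta=(a_1+2)/b_1>0$.

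Let $A$ and $\bar A$ be the adjacency matrices of $\Lambda$ and its complement. The Gram matrix of the vectors $(f_y(x))_y$ is a positive multiple of $2I+A-\delta\bar A$. So every eigenvalue $\eta\neq a_1$ of $\Lambda$ satisfies $2+\eta+\delta(1+\eta)\ge0$, whence $\eta>-2$. A connected regular graph with this property is complete or an odd cycle [7, Corollary 3.12.3]. Hence $\Lambda$ is a pentagon and the graph is the icosahedron, which does not satisfy the hypothesis. ∎

**Proof of Theorem 1.3.** The numbers $h_i=|H|/k_i$ form a log-convex sequence of positive integers. Let its minimum $h$ be attained exactly for $e\le i<e+\ell$. Each step away from this interval multiplies $h_i$ by at least $1+1/h$. Summing two geometric series gives
$$v/|H|=\sum_i 1/h_i<\ell/h+2. \tag{5.1}$$
The columns $e+1,\dots,e+\ell-2$ are equal and have $b_i=c_i$. If $c_2\ge2$, then $\ell\le4$ by Proposition 5.1, and so $v<6|H|$.

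Let $c_2=1$. Then $\Gamma_1(\alpha)$ is a union of $t+1$ disjoint cliques of size $s$. Two non-adjacent neighbours of $\alpha$ have no other common neighbour. So $H$ is transitive on such pairs, and hence $2$-transitive on the cliques.

If $t=1$, then $\Gamma$ is a line graph, and $d\le6$ by [7, Theorem 4.2.16] and the Feit–Higman theorem. As $h_0\ge4$ and $h_1\ge2$, we again get $v<6|H|$.

Let $t\ge2$. Then $b_1>1=c_1$ and $e\ge2$. Ivanov's bound [7, Theorem 5.9.8] states that a run of equal columns beginning at index $r\ge2$ has length at most $r$. Therefore
$$\ell\le e+3,\qquad h_2\ge h(1+1/h)^{e-2}\ge2^{(e-2)/h}. \tag{5.2}$$
Now (5.1) gives $v/|H|<7+\log_2h_2$, and $h_2\le|H|/6$. ∎

**Proof of Theorem 1.4.** By Theorem 1.3 we always have $v/|H|<5+\log_2|H|$, so $H$ is large. For $E_7$ and $E_8$ we take the large maximal subgroups from [1, Theorem 1.6]. For the other types we use the complete lists of maximal subgroups in [11] and [22, Chapter 4]. Comparing orders leaves Table 1. Some of the nearest misses are shown below.

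| $H_0<X$ | $v/\lvert H\rvert$ exceeds | $5+\log_2\lvert H\rvert$ is below |
|---|---|---|
| $5{:}4<{}^2B_2(8)$ | 24 | 11 |
| $2\times L_2(243)<{}^2G_2(243)$ | 48 | 32 |
| $G_2(2)<G_2(5)$ | 40 | 19 |
| $A_1(27)A_1(3)<{}^3D_4(3)$ | 30 | 26 |
| $A_1(3)C_3(3)<F_4(3)$ | 118 | 43 |
| $C_4(3)<E_6^\epsilon(3)$ | 400 | 63 |
| $D_8(2)<E_8(2)$ | 400 | 125 |

∎

## 6. Proof of the main result

### 6.1. Methodology

For each remaining subgroup $H$ we use some of the following steps.

- **Step 1.** Count the orbits of $H$ on the cosets of a parabolic subgroup, and apply Lemma 3.2.
- **Step 2.** Bound $k$, using small subdegrees or Lemma 3.3, and so determine the neighbours of $\alpha$.
- **Step 3.** Exhibit three nontrivial orbitals in $R_1\circ R_1$, or five in $R_2\circ R_2$, contrary to Lemma 3.1(a).

If $X$ has Lie rank at least $4$ and $G$ preserves root lengths, then $G$ has rank $5$ on the long root subgroups. Two of them are equal, collinear, polar, special or opposite [10].

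### 6.2. Parabolic, subfield and some numerical cases

The first result is essentially known [7, Chapter 10]. We include a proof in order to cover graph automorphisms.

**Proposition 6.1.** *If $H$ is parabolic, then one of (a)–(d) of Theorem 1.1 holds.*

*Proof.* In Lie rank $1$ the action is $2$-transitive. In Lie rank $2$ the vertices are the points of a polygon listed in Section 2. The two smallest nontrivial suborbits consist of the points at distances $1$ and $2$ in its collinearity graph. The second contains pairs at three different distances, so (a), (b) or (c) holds.

Now let the Lie rank be at least $4$. The $X$-orbitals correspond to the orbits of the Weyl group $W$ on pairs in an orbit $W\lambda$ of weights. Only graph automorphisms can fuse them.

Suppose first that $H_0$ is not a maximal parabolic subgroup of $X$. For $E_6$, let $\Theta$ be the set of points and dual points, on which $G$ has rank $6$. The groups $W_{\lambda}$ for $P_{1,6}$ and $P_{3,5}$ have $6$ and $8$ orbits on the $27$ weights. For $F_4$, let $\Theta$ be the set of long and short root subgroups, on which $G$ has rank $8$. The groups $W_\lambda$ for $P_{1,4}$ and $P_{2,3}$ have at least $9$ orbits on long roots. Both cases contradict Lemma 3.2.

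So $H_0$ is a maximal parabolic subgroup. By Lemma 3.2, $W_\lambda$ has at most five orbits on the roots of each length. This leaves the cases where $\lambda$ is a multiple of a root, together with $E_{6,1}$ and its dual, $E_{7,7}$, $E_{7,2}$ and $E_{8,1}$. The action $E_{6,1}$ has rank $3$. The graph $E_{7,7}(q)$ contains the Hamming graph $H(3,q+1)$ isometrically. So if $R_1$ is not collinearity, all three distances occur among neighbours. Hence (d) holds in this case.

In the other cases let $(\lambda,\mu)\in R_1$. Some two neighbours of $\alpha$ are collinear: the last panel of a minimal gallery from $\lambda$ to $\mu$ is a line with all points but one in $\Gamma_1(\alpha)$. Also $\mu\ne-\lambda$, since any two vertices have a common opposite.

Suppose that $\lambda$ is a root. If $\mu$ makes an angle of $60^\circ$ or $120^\circ$ with $\lambda$, then $W_\lambda\mu$ contains pairs at angles $60^\circ$, $90^\circ$ and $120^\circ$. If the angle is $90^\circ$, it contains pairs at angles $90^\circ$ and $180^\circ$. With the collinear pairs, this gives three orbitals in each case.

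For $E_{8,1}$ take $\lambda=(2,0^7)$, and for $E_{7,2}$ take $\lambda=\frac14(7,(-1)^7)$. The invariant $\delta(\nu,\nu')=\frac12|\nu-\nu'|^2$ equals $1$ on collinear pairs. Listing the orbits of $W(D_7)$ and $W(A_6)$ shows that $\delta$ takes two values greater than $1$ on $W_\lambda\mu$, except for the orbits of $\mu=\pm\frac14(-1,7,(-1)^6)$. There the value $4$ occurs. Moreover, there are orthogonal roots $\gamma,\gamma'$ having inner product $1$ with $\lambda$ and $-1$ with $\mu$. The element $x_\gamma(1)x_{\gamma'}(1)\in H$ moves $\mu$ to a vertex with $\delta=2$. So again there are three orbitals. ∎

**Proposition 6.2.** *The subgroup $H$ is not of type $D_5^+(q)T_1$ or $E_6^+(q)T_1$. Nor is it the normaliser of a subgroup $A=SL_2(q)$ generated by long root subgroups, when $X$ has type $E_6^\epsilon$, $E_7$, $E_8$, or type $G_2$ with no graph automorphism in $G$.*

*Proof.* For $D_5^+(q)T_1$, the group $G$ contains a graph automorphism. The points of $27=1+16+10$ have six possible supports, so $H$ has at least six orbits on the points and dual points.

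For $E_6^+(q)T_1$, the group $H$ fixes a pair of opposite vertices of $E_{7,7}(q)$. In $H(3,q+1)$ we already see six unordered pairs of distances to these, while the rank is $4$. In both cases Lemma 3.2 applies.

Now let $H=N_G(A)$. In type $E$, embed $A$ in a subgroup $SL_4(q)$, acting on $\langle e_1,e_2\rangle$. The root subgroups of $SL_4(q)$ are given by incident pairs of a vector and a linear form. The following pairs have different relations to the $q+1$ root subgroups of $A$.

| Pair | Relations |
|---|---|
| $(e_1,e_2^*)$ | equal to one |
| $(e_1,e_3^*)$ | collinear with one, special to the rest |
| $(e_1,e_2^*+e_3^*)$ | collinear with one, opposite the rest |
| $(e_1+e_3,e_1^*-e_3^*)$ | special to two, opposite the rest |
| $(e_3,e_4^*)$ | polar to all |
| $(e_1+e_3,e_4^*)$ | polar to one, special to the rest |

So $H$ has at least six orbits, contrary to Lemma 3.2.

In $G_2(q)$ the rank is $4$, and the first four patterns occur in $SL_3(q)$. They account for at most $(q+1)\bigl(1+q(q+1)+\frac12q^3(q+1)\bigr)$ of the $(q+1)(q^4+q^2+1)$ long root subgroups. Hence there is a fifth orbit. ∎

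**Proposition 6.3.** *The subgroup $H$ is not of type $X(q^{1/2})$, $E_6^-(q^{1/2})$, ${}^2F_4(q)$ or $F_4(q)<E_6^\epsilon(q)$. If $q$ is odd, it is not of type $D_5^-(q)T_1$ or $E_6^-(q)T_1$.*

*Proof.* In each case there is a unique involution $z\in\mathrm{Aut}(X)$ centralising $M=H^{\infty}$, and $H_0=C_X(z)$. By Lemma 3.6, $z\in\mathrm{Aut}(\Gamma)$. We first find $g\in X$ such that $zz^g=g^{-z}g$ has order $4$.

- Suppose that $z$ is a field automorphism, or that $M=F_4(q)<E_6^-(q)$. Then $z$ induces the involutory field automorphism on a subgroup of type $SL_3$. By Lang's theorem it suffices to find an element of order $4$ there that is inverted by $z$. For odd $p$, take $\left(\begin{smallmatrix}0&\iota\\-\iota^{-1}&0\end{smallmatrix}\right)$ with $\iota^z=-\iota$. For $p=2$, take the unitriangular matrix with superdiagonal $(1,1)$ and corner entry $c$, where $c+c^z=1$.
- A graph or graph-field involution of $E_6(q)$ interchanges two commuting subgroups $SL_3(q)$. Take $g$ of order $4$ in one of them.
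- For ${}^2F_4(q)$, take $g=x_{\alpha_2}(1)$.
- In the last two cases, $z$ acts as a unitary reflection on a root subgroup $SU_2(q)$. The reflections in $e_1$ and $e_1+e_2$ have product of order $4$.

By Lemma 3.5, $\Gamma_1(\alpha)$ is an $H$-invariant set $D$ of involutions commuting with $z$. They act nontrivially on the simple group $M/Z(M)$. By Lemma 3.1(a), the product of two distinct members of $D$ has order $2$ or $n$, for one fixed $n$. By the Baer–Suzuki theorem, $n$ is not a power of $2$. Every divisor of $n$ is also the order of such a product, so $n$ is an odd prime.

Thus $D$ induces odd transpositions on $M/Z(M)$. By Aschbacher's classification [2], an almost simple group generated by such a class is one of the following:

- a symmetric, Suzuki or Fischer group;
- a classical group in characteristic $2$, generated by transvections;
- an orthogonal group over $\mathbb F_3$ or $\mathbb F_5$, generated by reflections.

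The only candidate is $M/Z(M)=D_5^-(q)$. But there $D$ induces inner-diagonal automorphisms, whereas reflections do not. ∎

**Proposition 6.4.** *We have $(X,H_0)\ne(G_2(q),{}^2G_2(q))$.*

*Proof.* Identify the vertices with the conjugates of the polarity $z=\alpha$. Let $S$ be a Sylow $3$-subgroup of $H_0$, lying in a $z$-invariant Sylow $3$-subgroup $U$ of $X$. Then $C_X(S)=Z(U)=U_\gamma\times U_\delta$, where $\gamma$ and $\delta$ are the highest long and short roots.

The vertices commuting with $z$ form a suborbit of length $q^2(q^2-q+1)$. The orbit $\alpha^{Z(U)}$ gives another, of length at most $(q^3+1)(q-1)$. So for a neighbour $\beta=zy$ of $\alpha$, the group $K=X_{\alpha\beta}$ has order at least $q(q^2-1)$.

The element $y$ is centralised by $K$ and inverted by $z$, which interchanges long and short roots. By the list of centralisers in [12], either $y$ is an involution, or $y$ is unipotent with centraliser of order $q^6$, $2q^4$ or $3q^2$.

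If $y$ is an involution, then the involutions of $L_2(8)\le H_0$ give neighbours whose products have orders $3$, $7$ and $9$.

Otherwise $K$ contains a Sylow $3$-subgroup of $H_0$. So we may take $y\in Z(U)$ and, using the Cartan subgroup of $H_0$, also $y\in G_2(3)$. Let $y'$ be an $H_0$-conjugate of $y$ in $G_2(3)\cap U_{-\gamma}U_{-\delta}$. Then $zy^{\pm1}$ and $zy'^{\pm1}$ are neighbours of $\alpha$. A torus element acting as $1$ on $U_\gamma$ and as $-1$ on $U_\delta$ conjugates $y$ and $y'$ to non-commuting elements of order $3$ in ${}^2G_2(3)'=L_2(8)$. There the traces of $y^{-1}y'$ and $y^{-1}y'^{-1}$ have sum $1$ and lie outside $\mathbb F_2$. So these products have orders $7$ and $9$, while $y^{-2}$ has order $3$.

In both cases Lemma 3.1(a) is contradicted. ∎

**Proposition 6.5.** *None of the cases marked (6.5) in Table 1 occurs. For $A_1(q)^2<G_2(q)$, we here assume that $q=3^a\ge9$ and that $G$ contains a graph automorphism.*

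*Proof.* **(1)** For $A_7^\epsilon(2).2$, $L_4(3){:}2$ and $A_1(q)^2$, the ratio $v/|H|$ exceeds $36$, $11$ and $20$ respectively. In each case $H$ has no $2$-transitive action of degree at least $3$. Indeed, for the linear groups $H$ contains a graph automorphism, and for $A_1(q)^2$ it interchanges the two factors. This contradicts Theorem 1.3.

**(2)** The groups ${}^2B_2(8)$, ${}^2G_2(27)$ and ${}^3D_4(2)$ have $455$, $512487$ and $69615$ involutions. The respective values of $v$ are $560$, $512487$, and $69888$ or $89856$. Lemma 3.4 excludes them all. Similarly, for the Tits group and its automorphism group, the characters of indicator $+1$ have total degree less than $14976$. This is the value of $v$ for $5^2{:}4\mathrm{Alt}_4$.

**(3)** For $L_2(13)<G_2(3)$ let $|S|=7$, and for $L_2(25)<{}^2F_4(2)'$ let $|S|=13$. Then $N_X(S)=S{:}6$, $N_{H_0}(S)=S{:}2$, and $N_G(S)/S$ is abelian. This contradicts Lemma 4.1. The action of $G_2(4)$ on the cosets of $J_2$ has rank $3$.

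**(4)** For $L_3(3){:}2<{}^2F_4(2)'$ we have $G=X$ and $\pi=1+351+624+624$. The subdegrees are $1,312,351,936$. Each eigenvalue $\theta\ne k$ satisfies $351\theta^2\le vk$. No edge joins $\Gamma_1(\alpha)$ to $\Gamma_3(\alpha)$, so the expander mixing lemma gives $351k^2k_3\le1600^3$. This is false.

**(5)** For $\mathrm{Alt}_6.2^2<{}^2F_4(2)'$ we have $G=X$ and $v/|H|=26/3$. The sixteen real characters of $X$ have degrees
$$1,\ 78,\ 300,\ 325,\ 351,\ 624,\ 624,\ 650,\ 675,\ 702,\ 702,\ 1300,\ 1300,\ 1728,\ 2048,\ 2048,$$
with sum $v+976$. No one or two of these add up to $976$, so $d\le12$.

Theorem 1.3 gives $t=9$, so $h_1=144/s$ and $h_2=16/s^2$. By (5.1) and (5.2) we have $h=1$, $\ell\ge7$ and $s\le2$. If $\ell=7$, the other terms of $\sum1/h_i$ add up to at most $\frac1{1440}+\frac1{72}+\frac32<\frac53$, which is too small. So $\ell=8$, $e=5$ and $s=1$. Then $k_3+k_4=859$, which is not a sum of two divisors of $1440$. ∎

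**Proposition 6.6.** *If $X=G_2(3)$, then $H_0$ is not $A_1(3)^2.2$ or $2^3{\cdot}L_3(2)$.*

*Proof.* In the first case $G=X.2$ by Proposition 6.2. The vertices are the $7371$ involutions of $X$, and $|H|=1152$. Lemma 3.5 gives $k\in\{18,72\}$. By Theorem 1.3, $k_2=k(k-s)$ divides $1152$, which forces $(s,t)=(2,8)$. But $|H:O_2(H)|\le36$, so $H$ cannot be $2$-transitive on nine points.

In the second case $v=3159$ and $|H|$ divides $2688$. The vertices are the conjugates of $A=O_2(H_0)$. We identify each with its frame of seven eigenlines in the $7$-dimensional module.

Let $\Sigma$ be the relation of having an involution in common. Each involution lies in three conjugates of $A$. A $\Sigma$-neighbour of the frame $\{e_1,\dots,e_7\}$ keeps the three vectors of a line of the Fano plane, and replaces the other four by vectors $\pm e_i\pm e_j\pm e_l\pm e_m$. The group $H_0$ acts with rank $3$ on its $14$ $\Sigma$-neighbours. So $\Sigma\circ\Sigma=R_0\cup\Sigma\cup\Sigma_2$, where $\Sigma_2$ is an orbital of valency at most $168$. Two $\Sigma_2$-related frames share exactly one eigenline, and this also belongs to the middle frame.

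By Lemma 4.1, just one nontrivial subdegree is prime to $7$, and it divides $64$. As $3159-1-14-168-64>2688$, we have $d\ge5$.

If $k\le14$, then for adjacent $\alpha,\beta$ the group $X_{\alpha\beta}$ has normal subgroups of order at least $4$ inside both conjugates of $A$. These intersect, since $X$ has $2$-rank $3$. Hence either $\Sigma=R_1$, or $k>14$ and $\Sigma=R_d$.

*Suppose that $\Sigma=R_1$.* Extend a geodesic $\alpha,\beta,\gamma$ by one of the $12$ neighbours of $\gamma$ at distance $2$ from $\beta$. Let $e_1$ span the eigenline common to $\alpha$ and $\gamma$. Four of the extensions retain $e_1$. The other eight share no eigenline with $\alpha$, because their new vectors have a nonzero $e_1$-coordinate and are not $\pm e_1$. So these eight lie in $\Gamma_3(\alpha)$.

The $63$ frames containing $e_1$ are permuted primitively by $G_2(2)$, and they induce a connected graph of valency $6$. At most $31$ of them lie within distance $2$ of $\alpha$. So at least one of the first four extensions also lies in $\Gamma_3(\alpha)$. Thus the proportion of geodesics of length $3$ whose ends share an eigenline lies strictly between $0$ and $\frac12$. But $R_3$ is a union of at most two $X$-orbitals of equal size, a contradiction.

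*Suppose that $\Sigma=R_d$,* and let $\Sigma_2=R_j$. Since $\Sigma\subseteq\Sigma_2\circ\Sigma_2$ and $d\ge5$, we have $j\ge3$. So no two vertices of $\Gamma_d(\alpha)$ are within distance $2$. Hence $c_d=k$, $b_{d-1}=1$ and $k_{d-1}=14k$. It follows that $7\nmid k$, so $k=64$ and $k_{d-1}=896$.

By unimodality $k_3\le k_j\le168$. So all ratios $k_{i+1}/k_i$ with $i\ge2$ are less than $1.7$. Among the multiples of $7$ dividing $2688$, the numbers $112,168,224,336$ are consecutive. The subdegrees can therefore pass $168$ only by a step to $224$, and all later ratios are at most $4/3$. They never reach $896$. ∎

**Proposition 6.7.** *We have $(X,H_0)\ne(E_6^-(2),Fi_{22})$.*

*Proof.* On long root elements, the subdegrees of $X$ are $1$, $1782$, $44352$, $1824768$ and $2097152$. The collinearity graph has intersection matrix
$$\begin{pmatrix}0&1782&0&0&0\\1&85&672&1024&0\\0&27&27&1728&0\\0&1&42&715&1024\\0&0&0&891&891\end{pmatrix}.$$
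The vectors $(1,-\frac16,\frac18,-\frac1{48},\frac1{64})$ and $(1,\frac3{22},\frac5{176},\frac1{704},-\frac1{512})$ are eigenvectors, for the eigenvalues $-297$ and $243$. The corresponding eigenspaces have dimensions $1938$ and $48620$.

The $3510$ transpositions of $Fi_{22}$ are long root elements, since their centralisers involve $U_6(2)$. Each is opposite $2816$ of the others, and the remaining $693$ are all collinear with it or all polar to it. For both eigenvectors $(u_0,\dots,u_4)$ above, and for $i=1,2$, we have $1+693u_i+2816u_4\ne0$. So the set of transpositions has nonzero projection to both eigenspaces, and both characters occur in $\pi$.

By Lemma 3.3, $k\le50559$. For a neighbour $\beta$, the group $K=X_{\alpha\beta}$ is therefore $2.U_6(2)$ or $\Omega_7(3)$.

In the first case, $N_X(K)$ lies in the involution centraliser $2^{1+20}{:}U_6(2)$, so $N_X(K)=K$. Also $G=XN_H(K)$, and hence $N_G(K)\le H$. But an element interchanging $\alpha$ and $\beta$ normalises $K$.

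In the second case, take $S\le K$ of order $13$. Then $N_X(S)=13{:}12$ and $N_{H_0}(S)=13{:}6$ (see [23]), so $S$ fixes only $\alpha$ and $\beta$. The group $\hat H=Fi_{22}{:}2\le\mathrm{Aut}(X)$ acts on the vertices and fixes $\alpha$. So $N_{\hat H}(S)$ fixes $\beta$ and normalises $K$. This is impossible, because $N_{\hat H}(S)\not\le H_0$ and the outer automorphism interchanges the two classes of subgroups $\Omega_7(3)$. ∎

### 6.3. Remaining cases

**Proposition 6.8.** *We have $(X,H_0)\ne(G_2(q),SL_3^\epsilon(q).2)$.*

*Proof.* The vertices are the conjugates of $K^\epsilon$. Let $e$ be a primitive idempotent of $\alpha$, taken over $\mathbb F_{q^2}$ if $\epsilon=-$. An idempotent of another vertex has the form
$$f=\tau e+(1-\tau)(1-e)+w,$$
where $\tau=T(ef)\in\mathbb F_q$ and $T$ is the octonion trace. Here $w\neq 0$ lies in the natural module for $SU_3(q)$, or in the module $W\oplus W^*$ for $SL_3(q)$.

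The set $\{\tau,1-\tau\}$ determines the $X$-orbital, with one exception (compare [1, Proposition 4.3]). For $\epsilon=+$, the set $\{0,1\}$ gives two orbitals: $\Delta_0$, where $w\in W\cup W^*$, and $\Delta_1$. The orbital $\Delta_0$ has the smallest valency, namely $2(q^3-1)$.

Let $f$ represent a neighbour of $\alpha$. Replace $w$ by the other vectors $w'$ that give the same orbital. Then $T(ff')=\tau^2+(1-\tau)^2+T(ww')$ takes every value in $\mathbb F_q$. So every set $\{\tau,1-\tau\}$ occurs in $R_1\cup R_2$. If $\epsilon=-$, this gives $d\le2$.

Let $\epsilon=+$, and write $w=x+y$ with $x\in W$ and $y\in W^*$. Suppose that $R_1\ne\Delta_0$. If $\tau\neq 0,1$, choose a nonzero $x_0\in W$ orthogonal to $y$. Otherwise assume that $\tau=1$, and put $x_0=\lambda x$ with $\lambda\ne0,1$. In each case $e+x_0$ is adjacent to $f$ and $\Delta_0$-related to $e$. So $\Delta_0=R_2$, contrary to $k<k_2$.

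Hence $R_1=\Delta_0$. For independent $x,x'\in W$ we have $xx'\ne0$, so the neighbours $e+x$ and $e+x'$ are $\Delta_1$-related. Again $d\le2$. ∎

**Proposition 6.9.** *We have $(X,H_0)\ne({}^3D_4(q),G_2(q))$.*

*Proof.* By Proposition 4.3(a), a neighbour of $1$ has the form $\beta=\lambda+\mu w$. Since $1*\beta\in E+E\beta$, adjacent vertices $x,y$ satisfy $x*y\in Ex+Ey$.

Let $w'$ be a $G_2(q)$-conjugate of $w$ with $ww'\notin\langle1,w,w'\rangle$, and put $\beta'=\lambda+\mu w'$. Then $\beta*\beta'\notin E\beta+E\beta'$, so $(\beta,\beta')\in R_2$. Moreover
$$B(\beta,\beta')=2-\mu^2N(w-w').$$
As $R_2$ is a single orbital, it suffices to find one such $w'$ with $N(w-w')=0$ and another with $N(w-w')\neq0$.

If $w$ generates an étale algebra $K$, choose a singular $z\in K^\perp$ with $\dim Kz=2$. Then $w+z$ and $\bar w+z$ have the required properties. Otherwise we may assume that $w$ is nilpotent, and so $w\in W$ in the notation of the previous proof. Then we take $w'\in W$ independent of $w$, or $w'\in W^*$ not orthogonal to $w$. ∎

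**Proposition 6.10.** *If $X=F_4(q)$, then $H_0$ is not of type $B_4(q)$, $D_4(q).\mathrm{Sym}_3$ or ${}^3D_4(q).3$.*

*Proof.* The group $G$ contains no graph automorphism. After applying one if necessary, we may assume that $H^\infty$ is generated by long root subgroups. We use the subalgebra $M_3(\mathbb F_q)$ of $J$, with matrix units $E_{ij}$.

**(1) Type $B_4(q)$.** For $G=X$ this is due to Lawther [17], whose subdegrees we use. The vertices are the primitive idempotents, and we take $\alpha=E_{11}$. The two smallest nontrivial suborbits have lengths $q^4(q^4+1)$ and $(q^3+1)(q^8-1)$. They consist of the idempotents orthogonal to $\alpha$, and of those $f$ for which $f-\alpha$ has rank one.

In the first suborbit, compare $E_{22}$ with $E_{33}$, $E_{22}+E_{23}$ and $E_{33}+E_{23}$. In the second, compare $E_{11}+E_{12}$ with $E_{11}+E_{13}$, $E_{11}+E_{31}$ and $E_{11}-E_{21}$. In each case orthogonality, the rank of the difference and the vanishing of $T$ distinguish three orbitals.

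**(2) Type $D_4(q).\mathrm{Sym}_3$.** The vertices are the triples of orthogonal primitive idempotents, and $\alpha$ is the diagonal triple. The group $G$ has rank $5$ on the $1$-spaces spanned by elements of rank one and trace zero. For such an element, count the nonzero diagonal entries and the nonzero off-diagonal octonion entries. The pairs $(0,1)$, $(0,2)$, $(0,3)$, $(2,1)$ and $(2,3)$ always occur, and $(3,3)$ occurs if $q>2$.

By Lemma 3.2 we have $q=2$, and $\pi$ contains every constituent of $1+1105+1377+22932+44200$. So $k\le2483$ by Lemma 3.3.

Let $\beta$ be a neighbour of $\alpha$, and let $M=\Omega_8^+(2)\le H$. On pairs of nonzero vectors from two of the three $8$-dimensional modules, the $M$-orbits have length $2025$ or at least $14400$. On triples from all three modules they have length at least $7\cdot2025$.

Suppose that $M_\beta$ is transitive on the idempotents of $\beta$. Then each has diagonal $(1,1,1)$ and non-singular off-diagonal entries, so $k\ge14400/3$. This is too large. Hence a subgroup of index at most $2$ in $M_\beta$ fixes $\beta$ pointwise. If $\beta$ has nonzero projection to three, or to exactly two, of the off-diagonal spaces, then $k\ge7\cdot2025/2$ or $k\ge3\cdot2025/2$. So there is only one nonzero projection, and $\beta$ shares an idempotent with $\alpha$.

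The triples sharing an idempotent with $\alpha$ form one suborbit, of length $405$. It contains the conjugate $\beta_{ij}$ of $\alpha$ by $I+E_{ij}$. Now $\beta_{12}$ shares an idempotent with $\beta_{21}$, but not with $\beta_{13}$ or $\beta_{23}$. In the last two cases the form $T$ matches the idempotents of the two triples. All three matched differences have rank one for $\beta_{13}$, but not for $\beta_{23}$. This gives three orbitals.

**(3) Type ${}^3D_4(q).3$.** Let $\beta$ and $w$ be as in Proposition 4.3(b). Write the $V$-component of $c\in\beta$ as $\lambda(c)w$. Since $\beta\cap E=\mathbb F_q$, the space $\lambda(\beta)$ has dimension $2$ over $\mathbb F_q$. So the products $\lambda(c)\lambda(c')$ span $E$. For $g\in L$, put $b=B(w,w^g)-B(w,w)$. Then
$$T(c,c'^{\,g})=T(c,c')+\mathrm{Tr}_{E/\mathbb F_q}\bigl(b\,\lambda(c)\lambda(c')\bigr)\qquad(c,c'\in\beta).$$

Let $f_1,f_2,f_3$ be the primitive idempotents of $\beta$ over $\mathbb F_{q^3}$. The matrix $(T(f_i,f_j^g))$ is symmetric and has row sums $1$. Its six off-diagonal entries are Galois conjugates of one element $m$. By the displayed formula, $b\mapsto m$ is linear and injective. The class of $m$ under $\mathrm{Aut}(\mathbb F_{q^3})$ contains a majority of the nine entries, so it is an invariant of the orbital of $(\beta,\beta^g)$.

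A long root element of $L$ that moves $w$ gives $m=0$ and $\beta^g\ne\beta$. By Lemma 4.2(a), we may assume that $w*w=0$ or $w=1$. In the first case $b$ takes every value in $E$. In the second it takes at least $q^2$ nonzero values, by Lemma 4.2(b). As $q^2>3a$, the nonzero values of $m$ fall into at least two classes. This again gives three orbitals. ∎

**Proposition 6.11.** *If $q$ is even, then $H$ is not of type $D_5^-(q)T_1$ or $E_6^-(q)T_1$.*

*Proof.* Apply Lemma 3.1(b) to a long root subgroup of $H$. By Proposition 4.4(a) and (b), one of $\Delta_{\rm I}$ and $\Delta_{\rm II}$ lies in $R_j$ for some $j\le2$. By Proposition 4.4(c), $R_j\circ R_j$ then contains at least five nontrivial orbitals, contrary to Lemma 3.1(a). ∎

**Proof of Theorem 1.1.** If $H$ is not parabolic, it appears in Table 1 by Theorem 1.4. Every entry is excluded by Propositions 6.2–6.11. So $H$ is parabolic, and Proposition 6.1 completes the proof. ∎

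**Proof of Corollary 1.2.** If $d=2$, then $G$ has rank $3$, and the list is that of [19]. ∎

## References

1. S. H. Alavi, M. Bayat and A. Daneshkhah, *Finite exceptional groups of Lie type and symmetric designs*, arXiv:1702.01257.
2. M. Aschbacher, *On finite groups generated by odd transpositions*, I, Math. Z. 127 (1972); II–IV, J. Algebra 26 (1973).
3. S. Bang, A. Hiraki and J. H. Koolen, *Improving diameter bounds for distance-regular graphs*, European J. Combin. 27 (2006).
4. J. van Bon, *On distance-transitive graphs and involutions*, Graphs Combin. 7 (1991), 377–394.
5. J. van Bon, *Finite primitive distance-transitive graphs*, European J. Combin. 28 (2007).
6. J. van Bon and A. M. Cohen, *Linear groups and distance-transitive graphs*, European J. Combin. 10 (1989), 399–411.
7. A. E. Brouwer, A. M. Cohen and A. Neumaier, *Distance-Regular Graphs*, Springer, 1989.
8. A. M. Cohen, *Distance-transitive graphs*, in: Topics in Algebraic Graph Theory, Cambridge University Press, 2004.
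9. J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson, *Atlas of Finite Groups*, Oxford University Press, 1985; and the online *Atlas of Finite Group Representations*.
10. B. N. Cooperstein, *The geometry of root subgroups in exceptional groups I*, Geom. Dedicata 8 (1979); *The fifty-six-dimensional module for $E_7$ I*, J. Algebra 173 (1995).
11. D. A. Craven, D. I. Stewart and A. R. Thomas, *The maximal subgroups of $F_4(q)$, $E_6(q)$ and ${}^2E_6(q)$ and related almost simple groups*, Invent. Math. 234 (2023).
12. H. Enomoto, *The conjugacy classes of Chevalley groups of type $(G_2)$ over finite fields of characteristic 2 or 3*, J. Fac. Sci. Univ. Tokyo 16 (1970).
13. D. Gorenstein, R. Lyons and R. Solomon, *The Classification of the Finite Simple Groups, Number 3*, Amer. Math. Soc., 1998 (our source for automorphisms and their centralisers).
14. P. C. Hua, *Geodesic-transitive graphs with large diameter*, arXiv:2603.04935.
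15. N. F. J. Inglis, M. W. Liebeck and J. Saxl, *Multiplicity-free permutation representations of finite linear groups*, Math. Z. 192 (1986).
16. A. A. Ivanov, S. A. Linton, K. Lux, J. Saxl and L. H. Soicher, *Distance-transitive representations of the sporadic groups*, Comm. Algebra 23 (1995).
17. R. Lawther, *The action of $F_4(q)$ on cosets of $B_4(q)$*, J. Algebra 212 (1999).
18. M. W. Liebeck, C. E. Praeger and J. Saxl, *Distance transitive graphs with symmetric or alternating automorphism group*, Bull. Austral. Math. Soc. 35 (1987), 1–25.
19. M. W. Liebeck and J. Saxl, *The finite primitive permutation groups of rank three*, Bull. London Math. Soc. 18 (1986).
20. C. E. Praeger, J. Saxl and K. Yokoyama, *Distance transitive graphs and finite simple groups*, Proc. London Math. Soc. 55 (1987).
21. T. A. Springer and F. D. Veldkamp, *Octonions, Jordan Algebras and Exceptional Groups*, Springer, 2000.
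22. R. A. Wilson, *The Finite Simple Groups*, Springer, 2009.
23. R. A. Wilson, *Maximal subgroups of ${}^2E_6(2)$ and its automorphism groups*, arXiv:1801.08374.
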